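\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\def\eb{\varepsilon}
\def\R{\mathbb{R}}
\def\px{\partial_x}
\def\Dt{\partial_t}
\def\la{\langle}
\def\ra{\rangle}
\def\E{\mathcal E}
\def\T{\mathcal T}
\def\M{\mathcal M}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Convective Cahn--Hilliard equation]{The critical exponent for global solvability and blow up in the convective Cahn--Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $\Dt u+\px^4u+u\px u+\px^2(u|u|^p)=0$ with periodic boundary conditions. Eden, Kalantarov and Zelik proved global solvability for $p<\frac49$ and blow up for $p\ge2$. We show that the threshold is $p=\frac23$. For $p<\frac23$, all solutions with zero mean are global and satisfy $\|u(t)\|_{L^\infty}\le C(1+t^{-1})$ with $C$ independent of the data. For every $p>\frac23$, some solutions blow up in finite time. For $p=\frac23$, the set of equilibria is unbounded. Thus the equation is dissipative if and only if $p<\frac23$.
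\end{abstract}

\maketitle

\section{Introduction}

A convective term can decide whether a parabolic equation with a concave potential is globally solvable. The model case is
$$
\Dt u+u\px u-\px^2u=u|u|^p
$$
on an interval with Dirichlet conditions. Without convection, blow up occurs for every $p>0$. With convection, the threshold moves to $p=1$, as was shown in \cite{CLS,LPSS} by means of the maximum principle.

This paper determines the corresponding threshold for the convective Cahn--Hilliard (CH) equation
\begin{equation}\label{ch}
\Dt u+\px^2(\px^2u+u|u|^p)+u\px u=0
\end{equation}
on $\Omega=[-L,L]$ with periodic boundary conditions and zero mean. Eden, Kalantarov and Zelik \cite{EKZ} proved that \eqref{ch} is globally solvable and dissipative for $p<\frac49$, and that it has blowing up solutions for $p\ge2$. They left the range $\frac49\le p<2$ open. A variant with the convective term $\px(u|u|)$ and the boundary conditions $u=\px^2u=0$ was treated in \cite{BKZ}, where global solvability is obtained for $p\le\frac12$ and blow up, for the nonlinearity $|u|^{p+1}$, for $p>2$. We know of no improvement of \cite{EKZ} for the periodic problem. Our main result is the following.

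\begin{theorem}\label{main}
Let $L>0$.
\begin{enumerate}
\item[(i)] If $0<p<\frac23$, then for every $u_0\in L^2(\Omega)$ with zero mean the solution of \eqref{ch} exists for all $t\ge0$, and
\begin{equation}\label{univ}
\|u(t)\|_{L^\infty}\le C(1+t^{-1}),\qquad t>0,
\end{equation}
where $C$ depends only on $p$ and $L$.
\item[(ii)] If $p>\frac23$, there are periodic data $u_0\in C^3$ with zero mean whose solutions blow up in finite time.
\item[(iii)] If $p=\frac23$, the set of equilibria with zero mean is unbounded in $L^2(\Omega)$.
\end{enumerate}
In particular, \eqref{ch} generates a semigroup with a bounded absorbing set if and only if $p<\frac23$.
\end{theorem}

The exponent comes from scaling. The function
\begin{equation}\label{scale}
M^{-1}u(M^{-4/3}t,M^{-1/3}x)
\end{equation}
solves \eqref{ch} with the factor $M^{p-2/3}$ in front of $u|u|^p$. One question remains unanswered: at the single value $p=\frac23$ we prove that dissipativity fails, but we do not decide whether solutions can blow up.

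Section \ref{s2} fixes the notation and recalls the known facts that we use.

Section \ref{s3} contains the proof of (ii). For $p>1$, a short argument shows that every solution with sufficiently negative energy blows up. For $\frac23<p\le1$, we construct a self-similar solution of the equation without convection. Such solutions were studied in \cite{EGW}, mainly for the mass-critical exponent $p=2$, where the profile equation reduces to third order. Our construction combines degree theory with a singular limit, in which a sign-changing similarity solution of the porous medium equation appears (cf.\ \cite{Hu}). We then restore the convection and the boundary conditions by a perturbation argument of stable manifold type, as in \cite{CRS} for the heat equation.

Section \ref{s4} contains the proof of (i). We compare the primitive $h$ of $u$ with the Hopf--Lax formula, iterate over dyadic time scales, and return to a pointwise bound for $u$. This scheme was used by Li, Ke, Qiu and Zhang \cite{LKQZ} for the Kuramoto--Sivashinsky equation on the line, and the dyadic argument goes back to \cite{KKS}. Here the comparison from below and the pointwise bound are both derived from one energy estimate with the weight $e^{-\lambda h}$. Its favourable quartic term comes from the div-curl cancellation for the Burgers equation exploited in \cite{DOW,GO}.

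Section \ref{s5} proves (iii) and extends (i) to other nonlinearities.

\section{Notations and preliminaries}\label{s2}

We write $f(u)=u|u|^p$ and $F(u)=|u|^{p+2}/(p+2)$, and regard solutions as periodic functions on $\R$. The letters $c,C$ denote positive constants which may change from line to line. We need the Taylor remainders
$$
B(a,\phi)=F(a+\phi)-F(a)-f(a)\phi,\qquad r(a,\phi)=f(a+\phi)-f(a)-f'(a)\phi .
$$
Note that $\partial_aB=r$. For $0<p\le1$ and $a\ne0$, homogeneity and convexity give
\begin{equation}\label{taylor}
B\ge c|a|^p\phi^2,\qquad |r|\le C|a|^{p-1}\phi^2,\qquad ar\ge0\ \text{ if }\ a(a+\phi)\ge0 .
\end{equation}

The kernel of $e^{-t\px^4}$ is $k_t(x)=t^{-1/4}k_1(t^{-1/4}x)$, where $k_1$ is a Schwartz function. Hence
\begin{equation}\label{kernel}
\int_\R|x|^{4\nu}|\px^jk_t|\,dx=C_{j,\nu}\,t^{\nu-j/4},\qquad \nu\ge0 .
\end{equation}
The local theory is a standard consequence of \eqref{kernel} and the Duhamel formula. For $L^2$ data, see \cite[Section 2]{EKZ}.

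\begin{theorem}\label{local}
For continuous periodic data with zero mean, \eqref{ch} has a unique solution on a maximal interval $[0,T_*)$. It has zero mean and belongs to $C((0,T_*),C^3)$. If $T_*<\infty$, then $\|u(t)\|_{L^\infty}\to\infty$ as $t\to T_*$. For $p<4$ the same holds for data in $L^2(\Omega)$, and the existence time is bounded below in terms of the $L^2$ norm.
\end{theorem}

Blow up means that $T_*<\infty$. For $p<4$, the $L^2$ norm then tends to infinity as well. We also use the Leray--Schauder continuation principle.

\begin{lemma}[\cite{LS}]\label{LSl}
Let $D\subset\R^2$ be an open disc and let $\Psi:[\eb_1,\eb_2]\times\overline D\to\R^2$ be continuous. Suppose that $\Psi\ne0$ on $[\eb_1,\eb_2]\times\partial D$ and $\deg(\Psi(\eb_1,\cdot),D,0)\ne0$. Then $\Psi^{-1}(0)$ contains a compact connected set which meets both $\{\eb=\eb_1\}$ and $\{\eb=\eb_2\}$.
\end{lemma}

\section{The convective CH equation: blow up}\label{s3}

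Part (ii) of Theorem \ref{main} follows from the next two theorems.

\begin{theorem}\label{big}
Let $p>1$ and $J(u)=\int_\Omega\big(F(u)-\frac12u_x^2\big)dx$. There is $J_0=J_0(p,L)>0$ such that every solution with smooth zero-mean data satisfying $J(u_0)\ge J_0$ blows up in finite time.
\end{theorem}

The hypothesis holds for all large multiples of any nonzero smooth function with zero mean.

\begin{theorem}\label{small}
Let $\frac23<p\le1$ and $\alpha=\frac1{2p}$. There exist a continuous function $\Phi\not\equiv0$, numbers $T>0$ and $b<\alpha$, and a periodic zero-mean solution of \eqref{ch} on $(-T,0)$ such that
$$
\big|u(t,x)-|t|^{-\alpha}\Phi(|t|^{-1/4}x)\big|\le|t|^{-b},\qquad x\in\Omega .
$$
In particular, $u$ blows up at $t=0$.
\end{theorem}

\subsection{An energy criterion}

\begin{proof}[Proof of Theorem \ref{big}]
Put $w=u_{xx}+f(u)$, $A=\|u\|_{L^\infty}$ and $D=\|w_x\|_{L^1(\Omega)}$. We claim that
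\begin{equation}\label{coerc}
D\ge cA^{p+1}\qquad\text{whenever }J(u)\ge0 .
\end{equation}
Let $X$ and $Y$ be the mean values of $u_x^2$ and $|u|^{p+2}$. The mean value of $wu$ is $Y-X$. Its modulus is at most $AD$, because $u$ has zero mean. Since $J\ge0$ means $X\le2Y/(p+2)$, we get $X+Y\le CAD$.

The function $e=\frac12u_x^2+F(u)-wu$ satisfies $e_x=-uw_x$. So both its mean value and its oscillation are $O(AD)$, and $|e|\le CAD$. The functions $w$ and $f(u)$ have the same mean value, whence $|w|\le D+C(AD)^{(p+1)/(p+2)}$. Evaluating $e$ at a maximum point of $|u|$, we find
$$
A^{p+2}\le CAD+CA(AD)^{(p+1)/(p+2)},
$$
which implies \eqref{coerc}.

Along a solution,
$$
\frac{dJ}{dt}=\|w_x\|_{L^2}^2+\frac12\int_\Omega w_xu^2\,dx\ge\|w_x\|_{L^2}\big(\|w_x\|_{L^2}-CA^2\big).
$$
We have $A^{p+2}\ge cJ$ and $p+1>2$. If $J\ge J_0$ with $J_0$ large, \eqref{coerc} therefore gives
$$
\frac{dJ}{dt}\ge cA^{2p+2}\ge cJ^{(2p+2)/(p+2)} .
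$$
The last exponent exceeds one, so the solution is not global.
\end{proof}

\subsection{Self-similar profiles}

In the rest of this section $\frac23<p\le1$, and
$$
\alpha=\frac1{2p}\in\Big[\frac12,\frac34\Big),\qquad\beta=\alpha-\frac14\in\Big[\frac14,\frac12\Big),\qquad m=\frac1{p+1}.
$$

\begin{proposition}\label{profile}
The equation
\begin{equation}\label{ss}
\Phi''''+f(\Phi)''+\tfrac14y\Phi'+\alpha\Phi=0
\end{equation}
has a nonzero even distributional solution $\Phi\in C^3(\R)$ with $|\Phi(y)|\le C(1+|y|)^{-1/5}$.
\end{proposition}

For $\eb>0$, consider the system
\begin{equation}\label{sys}
g'=u,\qquad\eb^2u''+f(u)=w,\qquad w'=-\tfrac14yu-\beta g .
\end{equation}
Every solution gives a solution $\Phi(y)=\eb^{-1/p}u(\sqrt\eb\,y)$ of \eqref{ss}, which is even if $g(0)=u'(0)=0$. We first find connected families of decaying solutions with $g(0)=0$. We then show that they oscillate more and more as $\eb\to0$, and that this forces $u'(0)$ to vanish for some of them.

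Put
$$
e=\tfrac12\eb^2u'^2+F(u)-wu,\qquad H=e-\tfrac\beta2g^2 .
$$
Then
\begin{equation}\label{H}
e'=\tfrac14yu^2+\beta gu,\qquad H'=\tfrac14yu^2 .
\end{equation}
For a suitable $C$, the quantity $N=e+w^2+g^2+C$ controls $\eb^2u'^2+u^2+w^2+g^2$ and satisfies $|N'|\le C(1+|y|)N$. So all solutions are global, and bounds for $(g,u,\eb u',w)$ at $y=0$ give bounds on compact intervals which are uniform in $\eb$.

We consider only solutions with
$$
g(0)=0,\qquad w(0)=1,
$$
and identify them with the points $(\eb,u(0),\eb u'(0))\in\R^3$. We call such a solution \emph{admissible} if $H\le0$ on $[0,\infty)$. This is a closed condition. Since $H(0)=\frac12\eb^2u'(0)^2+F(u(0))-u(0)\ge-1$, admissible solutions have uniformly bounded $(u(0),\eb u'(0))$ and satisfy
\begin{equation}\label{L2}
\int_0^\infty yu^2\,dy\le4 .
\end{equation}

\begin{lemma}\label{adm}
For any $0<\eb_1<\eb_2$ there is a connected set of admissible solutions with $\eb\in[\eb_1,\eb_2]$ on which $\eb$ takes both end values. Every admissible solution satisfies, for $y\ge2$,
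\begin{equation}\label{decay}
|u|\le C_\eb y^{-1/5},\qquad |u'|+|w|\le C_\eb y^{1/2},\qquad|g|\le C_\eb(\log y)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
For $R\ge0$ let $\Psi_R=(f(u)-w,\eb u')|_{y=R}$. If $\Psi_R=0$, then at $y=R$ we have $H\le F(u)-uf(u)\le0$, so $H\le0$ on $[0,R]$. Hence $\Psi_R$ does not vanish on the boundary of a fixed large disc in the $(u(0),\eb u'(0))$-plane. Its degree equals that of $\Psi_0$, which is one. Lemma \ref{LSl} gives a compact connected set of zeros joining $\eb_1$ to $\eb_2$. A Hausdorff limit of these sets along a sequence $R\to\infty$ has the required properties.

The bound for $g$ follows from \eqref{L2}. On $I=[y,y+1]$ we have $\|u\|_{L^2(I)}\le2y^{-1/2}$, so the oscillation of $w$ on $I$ is $O(y^{1/2})$. Testing the second equation of \eqref{sys} with a bump function on $I$ then gives $|w|\le C_\eb y^{1/2}$. Now $H\le0$ implies $\eb^2u'^2\le2|wu|+\beta g^2$, so $\|u'\|_{L^2(I)}^2\le C_\eb\log y$. The inequality $\sup_Iu^2\le\|u\|_{L^2(I)}^2+2\|u\|_{L^2(I)}\|u'\|_{L^2(I)}$ gives the bound for $u$, and the bound for $u'$ follows.
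\end{proof}

\begin{lemma}\label{limit}
As $\eb\to0$, admissible solutions satisfy $(g,u,w)\to(G,U,f(U))$ locally uniformly on $[0,\infty)$, where $(G,U)$ is the unique solution of
\begin{equation}\label{pm}
G'=U,\qquad f(U)'=-\tfrac14yU-\beta G
\end{equation}
with $G(0)=0$, $U(0)=1$. Moreover, $|U|\le1$, $G>0$ on $(0,\infty)$, and $U$ has exactly one zero $y_0>0$, at which $f(U)'=-\gamma<0$.
\end{lemma}

\begin{proof}
We use the classical averaging argument for the action. Along a subsequence of any sequence with $\eb\to0$, the equi-Lipschitz functions $(e,w,g)$ converge locally uniformly to some $(E,W,G)$. For fixed $y$, the level set $\frac12\xi'^2+F(\xi)-W\xi=E$ of the oscillator $\xi''+f(\xi)=W$ is a single periodic orbit or a point. Let $\la\cdot\ra$ denote the time average over it, which is continuous in $(E,W)$.

Every limit of the functions $s\mapsto u(y+\eb s)$ runs along this orbit. Averaging over windows of length $n\eb$, and letting first $\eb\to0$ and then $n\to\infty$, we see that $u$ and $u^2$ converge weakly to $\la\xi\ra$ and $\la\xi^2\ra$. Thus
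$$
E'=\tfrac14y\la\xi^2\ra+\beta G\la\xi\ra,\qquad W'=-\tfrac14y\la\xi\ra-\beta G,\qquad\int_0^\infty y\la\xi^2\ra\,dy\le4 .
$$
Let $I(E,W)$ be the area enclosed by the orbit. Where $I>0$ we have $I_E=P$ and $I_W=P\la\xi\ra$, with $P$ the period, so
$$
\frac{dI}{dy}=\tfrac14yP\big(\la\xi^2\ra-\la\xi\ra^2\big)\ge0 .
$$
The orbits with $\max|\xi|=1$ form a compact family, parametrized by their turning points. By scaling, $\la\xi^2\ra\ge cI^{4/(4+p)}$ for all orbits. The integral bound therefore forces $I\equiv0$. So the orbit is the point $U=f^{-1}(W)$, $u\to U$ locally uniformly, and \eqref{pm} holds.

Now take any solution of \eqref{pm} with the given data. The function
\begin{equation}\label{pmen}
\tfrac{p+1}{p+2}|U|^{p+2}+\tfrac\beta2G^2
\end{equation}
has derivative $-\frac14yU^2$, so $|U|\le1$. There is a first zero $y_0$ of $U$, since otherwise $f(U)'\le-\beta G(1)<0$ for all $y\ge1$. As long as $G>0$, we have $f(U)'<0$ at zeros of $U$, so there is no second zero.

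Suppose that $G$ has a first positive zero $R$. Then $G$ increases on $(0,y_0)$ and decreases on $(y_0,R)$. Since \eqref{pmen} decreases, at two points with the same value of $G$ the value of $|U|$ is larger at the first. Hence $\int_0^Rf(U)\,dy=\int_0^R|U|^pG'\,dy>0$. But multiplying \eqref{pm} by $y$ and integrating gives
$$
Rf(U(R))-\int_0^Rf(U)\,dy=\Big(\frac12-\beta\Big)\int_0^RyG\,dy>0,
$$
although $U(R)\le0$. This contradiction shows that $G>0$.

Finally, the system for $(G,W)$ is locally Lipschitz where $W\ne0$. Near $y_0$ it becomes Lipschitz in $(y,G)$ if $W$ is taken as the independent variable. So the solution is unique, and the whole family converges.
\end{proof}

From now on we consider admissible solutions with small $\eb$, and constants are uniform over them. Put
$$
a=f^{-1}(w),\qquad\phi=u-a,\qquad\E=\big(\phi'^2+2\eb^{-2}B(a,\phi)\big)^{1/2}.
$$
The function $\E$, defined where $w\ne0$, measures the fast oscillation of $u'$.

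\begin{lemma}\label{tail}
There is a fixed $R>y_0$ such that $\E(R)\le C$.
\end{lemma}

\begin{proof}
For a solution of \eqref{pm} with $U<0$, put $\sigma=yU'/U$, $\mu=f'(U)/y^2$ and $D=y\frac d{dy}$. Differentiating \eqref{pm} gives
\begin{equation}\label{sigma}
\mu D\sigma=-\tfrac14\sigma-\alpha-\mu\big((1+p)\sigma^2-\sigma\big),\qquad D\mu=(p\sigma-2)\mu .
\end{equation}
Let $\mu<\mu_0$, where $\mu_0$ is a small constant. Then
$$
\mu D\sigma\le-\tfrac1{16}\quad\text{if }\sigma\ge-\tfrac32,\qquad\mu D\sigma\ge\tfrac14\quad\text{if }-\tfrac1{16\mu}\le\sigma\le-16 .
$$
So the rectangle $\Sigma=\{-16<\sigma<-\frac32,\ 0<\mu<\mu_0\}$ is forward invariant.

The solution of Lemma \ref{limit} enters $\Sigma$. Indeed, $\mu\to0$ because $|U|\le1$. Hence eventually $\sigma<-\frac32$ and $\mu$ decreases. The inequality $\mu\sigma\le-\frac1{16}$ cannot hold for all large $y$, since $D\mu\le p\mu\sigma$ and $\mu>0$. Once it fails, $\sigma$ increases until it exceeds $-16$. Fix $R>y_0$ with $(\sigma,\mu)(R)\in\Sigma$.

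Let $(\tilde G,\tilde U)$ solve \eqref{pm} with $\tilde G(R)=g(R)$ and $\tilde U(R)=a(R)$. By Lemma \ref{limit}, it also starts in $\Sigma$, so it stays there for all $y\ge R$. Differentiating \eqref{sigma}, we see that $\chi=D\sigma$, and then $\chi=D^2\sigma$, satisfy equations of the form $\mu D\chi=-k\chi+O(1)$, with $k\ge\frac18$ if $\mu_0$ is small. So they are bounded. Using \eqref{pm} for $\tilde G$, we conclude that
\begin{equation}\label{tU}
|\tilde U^{(j)}|\le Cy^{-3/2-j}\quad(0\le j\le3),\qquad|\tilde G|\le Cy^{-1/2}.
\end{equation}

Put $\psi=u-\tilde U$ and
$$
\tilde H=\tfrac12\eb^2\psi'^2+B(\tilde U,\psi)-\psi\big(w-f(\tilde U)-\eb^2\tilde U''\big)-\tfrac\beta2(g-\tilde G)^2 .
$$
By \eqref{sys} and \eqref{pm},
$$
\tilde H'=\tfrac14y\psi^2+\tilde U'r(\tilde U,\psi)+\eb^2\tilde U'''\psi .
$$
By \eqref{taylor}, $|\tilde U'r|\le C|\sigma|\mu y\psi^2\le\frac18y\psi^2$ if $\mu_0$ is small. Thus $\tilde H'\ge-2\eb^4(\tilde U''')^2/y$. By \eqref{decay} and \eqref{tU}, $\tilde H-H\to0$ as $y\to\infty$. Since $H\le0$, we get $\tilde H(R)\le C\eb^4$. At $y=R$ we have $\psi=\phi$, and this inequality reads
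$$
\tfrac12\eb^2\psi'^2+B(a,\phi)+\eb^2\tilde U''\phi\le C\eb^4 .
$$
Hence $\eb|\psi'|+|\phi|\le C\eb^2$ at $R$. Since $\tilde U'(R)$ and $a'(R)$ are bounded, the lemma follows.
\end{proof}

By Lemma \ref{limit} and \eqref{sys}, $w\to f(U)$ in $C^1[0,R]$. So $w$ has a unique zero $z\in[0,R]$, $z\to y_0$, and $|w|$ is comparable to $d=|y-z|$. Using $w''=-\frac14yu'-\alpha u$, we obtain on $[0,R]\setminus\{z\}$
\begin{equation}\label{a}
cd^m\le|a|\le Cd^m,\qquad|a'|\le C_0d^{m-1},\qquad|a''|\le Cd^{m-2}+Cd^{m-1}\E .
\end{equation}
The layer around $z$ has width $\delta$, defined by $\eb^2=\gamma^{pm}\delta^{2+pm}$.

\begin{lemma}\label{prop}
For every $K$ there is $K'$ with the following property. If $\E\le Kd^{m-1}$ at a point $y_1\in[0,R]\setminus\{z\}$, then $\E\le K'd^{m-1}$ at all points between $y_1$ and $z$ with $d\ge K'\delta$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{phi}
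\phi''+\eb^{-2}\big(f(a+\phi)-f(a)\big)=-a'',
\end{equation}
and so $\E\E'=-a''\phi'+\eb^{-2}a'r(a,\phi)$. Use $d$ as the variable, and suppose that $|\phi|\le|a|$. For $d$ below a fixed $d_0>0$, $|a|$ increases with $d$, so $r\,\partial_da\ge0$ by \eqref{taylor}. For $d\ge d_0$ we have $|a'r|\le CB$. Therefore, wherever $\E>0$,
$$
-\partial_d\E\le Cd^{m-2}+Cd^{m-1}\E .
$$
Since $0<m<1$, the Gronwall inequality gives $\E\le C(K+1)d^{m-1}$ as we move from $y_1$ towards $z$, as long as $|\phi|\le|a|$. In turn, this bound and \eqref{taylor} give
$$
|\phi/a|\le C\eb|a|^{-1-p/2}\E\le C(K+1)(\delta/d)^{1+pm/2},
$$
which is at most $\frac12$ for $d\ge K'\delta$ with $K'$ large. A continuity argument completes the proof.
\end{proof}

Inside the layer, the limit equation is
\begin{equation}\label{inner}
v''+f(v)=s .
\end{equation}
Put $b=f^{-1}(s)$, $\varphi=v-b$ and $E=\frac12\varphi'^2+B(b,\varphi)$. We call $v$ \emph{calm} at $\pm\infty$ if $E\to0$ as $s\to\pm\infty$.

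\begin{lemma}\label{calm}
At most one solution of \eqref{inner} is calm at a given end, and no solution is calm at both ends.
\end{lemma}

\begin{proof}
Let $v$ be calm at $+\infty$, so that $\varphi\to0$. For $s>0$ we have $b=s^m$, $b''<0<b'''$ and
$$
(E+b''\varphi)'=b'r(b,\varphi)+b'''\varphi .
$$
Since $r\ge0$ where $v>0$, it follows that $E+b''\varphi\le\int_s^\infty b'''|\varphi|=o(|b''|)$ for large $s$. So $P=E/|b''|-\varphi$ satisfies $\limsup_{s\to\infty}P\le0$. Moreover,
$$
P'=\frac{b'r}{|b''|}+\frac{b'''E}{b''^2},
$$
and $E$ does not vanish on any interval. Hence $P$ is strictly increasing and negative on the largest interval $(s_0,\infty)\subset(0,\infty)$ on which $v>0$. There $v-b\ge-P>0$. This forces $s_0=0$ and $v(0)\ge-P(1)>0$. By the symmetry $v(s)\mapsto-v(-s)$, a solution calm at $-\infty$ has $v(0)<0$. This proves the second assertion.

We have also shown that $v''=f(b)-f(v)<0$ for $s>0$. Since $v'\to0$, it follows that $v'>0$ there. So the difference $\chi$ of two solutions calm at $+\infty$ satisfies $\chi''+q\chi=0$ with $q$ positive and increasing. Then $\chi'^2+q\chi^2$ is nondecreasing. It tends to zero by \eqref{taylor}, so $\chi\equiv0$.
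\end{proof}

\begin{proof}[Proof of Proposition \ref{profile}]
The function $v_\eb(s)=(\gamma\delta)^{-m}u(z-\delta s)$ satisfies
$$
v_\eb''+f(v_\eb)=(\gamma\delta)^{-1}w(z-\delta s),
$$
and the right-hand side tends to $s$ in $C^1_{loc}$. Under this scaling, a bound $\E\le Cd^{m-1}$ gives $E\le C|s|^{2m-2}$ in the limit. By Lemmas \ref{tail} and \ref{prop}, $(v_\eb,v_\eb')$ is bounded at some fixed $s<0$. So the family $v_\eb$ is precompact in $C^1_{loc}(\R)$, and every limit is a solution of \eqref{inner} calm at $-\infty$. By Lemma \ref{calm}, there is only one such solution $v$. Thus $v_\eb\to v$ as $\eb\to0$, uniformly over admissible solutions.

Next, there is $N$ such that, for all small $\eb$,
\begin{equation}\label{osc}
\E\ge2C_0d^{m-1}\ge2|a'|\qquad\text{on }[0,z-N\delta].
\end{equation}
Otherwise the first inequality would fail along a sequence with $\eb\to0$ and $d/\delta\to\infty$. Lemma \ref{prop} would then show that $v$ is also calm at $+\infty$, contrary to Lemma \ref{calm}.

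Consider $\zeta=u'+i\phi$ on $[0,z-N\delta]$. At a zero of $\phi$ we have $|\phi'|=\E$. By \eqref{osc}, $u'=\phi'+a'$ is nonzero there and has the sign of $\phi'$. So $\zeta$ never vanishes, and its argument $\vartheta$ crosses $\pi\mathbb Z$ only upwards.

The number of these crossings tends to infinity as $\eb\to0$. Indeed, on $[0,y_0/2]$ equation \eqref{phi} has the form $\phi''+\eb^{-2}q\phi=-a''$ with $c\le q\le C$. By \eqref{a} and \eqref{osc}, $|a''|\le C\E\le C(|\phi'|+\eb^{-1}|\phi|)$ there. Hence the argument of $\eb\phi'+i\phi$ has derivative at least $c/\eb-C$.

At $y=z-N\delta$, the real and imaginary parts of $\zeta$, multiplied by positive factors, converge to $-v'(N)$ and $v(N)-N^m$. These numbers are not both zero: if $v(N)=N^m$, then \eqref{osc} gives $|v'(N)-b'(N)|\ge2b'(N)$. So for $\eb\le\eb_2$, with $\eb_2$ small, $\zeta(z-N\delta)$ lies in a fixed open half-plane. We normalize $\vartheta$ by a fixed branch of the argument on this half-plane.

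Then $\vartheta(0)$ is a continuous function on the set of admissible solutions with $\eb\le\eb_2$. It is bounded on the compact set $\eb=\eb_2$ and tends uniformly to $-\infty$ as $\eb\to0$. If $\eb_1$ is small, it therefore takes a value in $\frac\pi2+\pi\mathbb Z$ on the connected set of Lemma \ref{adm}. The corresponding solution has $u'(0)=0$. It is nonzero because $w(0)=1$, and it decays by \eqref{decay}.
\end{proof}

\subsection{From the profile to a periodic solution}

Let $X_a$ be the space of functions on $(-\infty,0)\times\R$ with finite norm $\|v\|_a=\operatorname{ess\,sup}|t|^a|v|$. For $j=1,2$ put
$$
\T_j\psi(t)=-\int_{-\infty}^t\px^jk_{t-s}*\psi(s)\,ds .
$$
By \eqref{kernel}, the operators $\T_2:X_{a+1/2}\to X_a$ and $\T_1:X_{a+3/4}\to X_a$ are bounded for $a>0$.

Let $u_*=|t|^{-\alpha}\Phi(|t|^{-1/4}x)$ and $q=f'(u_*)$. By \eqref{ss}, $u_*$ solves \eqref{ch} without the convective term. It tends uniformly to zero as $t\to-\infty$, so $u_*=\T_2f(u_*)$. With $\nu=p/20$, we have
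\begin{equation}\label{q}
|q|\le C|t|^{-1/2}\big(1+|t|^{-1/4}|x|\big)^{-4\nu}.
\end{equation}

\begin{lemma}\label{lin}
For all $b>0$ outside a countable set there is a bounded linear operator $\mathcal G$ on $X_b$ such that $v=\mathcal G\psi$ solves $v=\T_2(qv)+\psi$.
\end{lemma}

\begin{proof}
We look for $v=\psi+z$, where
\begin{equation}\label{z}
\Dt z+\px^4z+\px^2(qz)=-\px^2(q\psi).
\end{equation}
Put $V_n(y)=z(-e^{-n},e^{-n/4}y)$ for $n\in\mathbb Z$. Since $q$ is self-similar, solving \eqref{z} on each interval $[-e^{-n},-e^{-n-1}]$ reduces it to
$$
V_{n+1}=\M V_n+F_n,\qquad\|F_n\|_{L^\infty}\le Ce^{bn}\|\psi\|_b,
$$
where $\M$ is a bounded operator on $L^\infty(\R)$ independent of $n$.

The corresponding operator $\M_0$ for $q=0$ satisfies $\|\M_0^n\|\le\|k_1\|_{L^1}$. By the Duhamel formula, \eqref{kernel} and \eqref{q}, $\M-\M_0$ maps the unit ball to functions which are uniformly Lipschitz and tend uniformly to zero at infinity. So it is compact. By the analytic Fredholm theorem, the spectrum of $\M$ outside the closed unit disc is countable.

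Suppose that it avoids the circle of radius $e^b$. Let $P_-$ and $P_+$ be the spectral projections for the inside and the outside of this circle. Then
$$
V_n=\sum_{j<n}\M^{n-1-j}P_-F_j-\sum_{j\ge n}\M^{n-1-j}P_+F_j
$$
solves the recurrence, and $\|V_n\|_{L^\infty}\le Ce^{bn}\|\psi\|_b$. The resulting solution of \eqref{z} satisfies $\|z\|_b\le C\|\psi\|_b$. It tends to zero as $t\to-\infty$, so $z=\T_2(qv)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Since $p>\frac23$, we have $2\alpha-\frac34<\alpha$. Choose $b$ as in Lemma \ref{lin} with
$$
\max\{\alpha-\nu,\,2\alpha-\tfrac34\}<b<\alpha .
$$
Let $\Pi$ denote restriction to $\Omega$ followed by periodic extension. For $a>\nu$,
\begin{equation}\label{per}
|\T_2(\Pi-1)(q\psi)|\le C\|\psi\|_a|t|^{\nu-a}\qquad\text{for }x\in\Omega .
\end{equation}
Indeed, $(\Pi-1)(q\psi)$ vanishes on $\Omega$. For $L\le|x|\le\frac32L$ it is at most $C\|\psi\|_a|s|^{\nu-a-1/2}$ at time $s$, by \eqref{q}. The remaining region is at distance at least $L/2$ from $\Omega$, so its contribution gains the factor $(t-s)^\nu\le|s|^\nu$ by \eqref{kernel}.

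Let $T\le1$, let $\chi$ be the indicator function of $(-T,0)\times\Omega$, and put
$$
\mathcal R(v)=\T_2(\Pi-1)\big(f(u_*)+qv\big)+\T_2\Pi\big(\chi\,r(u_*,v)\big)+\tfrac12\T_1\Pi\big(\chi\,(u_*+v)^2\big).
$$
Since $f(u_*)=qu_*/(p+1)$, estimate \eqref{per} and the bound for $\T_1$ give
$$
\|\chi\mathcal R(0)\|_b\le C\big(T^{b-\alpha+\nu}+T^{b-2\alpha+3/4}\big).
$$
The function $f'$ is H\"older continuous with exponent $p$. So on the unit ball of $X_b$ the map $\chi\mathcal R$ has Lipschitz constant at most
$$
C\big(T^\nu+T^{p(\alpha-b)}+T^{3/4-\alpha}\big).
$$
For small $T$, the map $v\mapsto\mathcal G(\chi\mathcal R(v))$ therefore has a fixed point $v$ with $\|v\|_b\le1$. Define
$$
u=\T_2\Pi\big(f(u_*)+qv+\chi\,r(u_*,v)\big)+\tfrac12\T_1\Pi\big(\chi\,(u_*+v)^2\big).
$$
This function is continuous and periodic, and it has zero mean. It equals $u_*+\T_2(qv)+\mathcal R(v)$, which is $u_*+v$ on $(-T,0)\times\Omega$. Hence for $t>-T$ the arguments of $\T_2$ and $\T_1$ above are $f(u)$ and $u^2$. So $u$ solves \eqref{ch} on $(-T,0)$.
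\end{proof}

\section{The convective CH equation: global solvability}\label{s4}

After the scaling \eqref{scale}, the concave term is a small bounded force. We therefore study periodic solutions on $[0,T]$ of
\begin{equation}\label{hj}
\Dt h+\tfrac12u^2+w_x=0,\qquad u=h_x,\qquad w=u_{xx}+\Theta,
\end{equation}
where $u\in C([0,T],C^3)$, $\Theta\in C([0,T],C^1)$ and
\begin{equation}\label{bounds}
|u|\le1,\qquad|u_x|\le C_1,\qquad|\Theta|\le\eta\le1 .
\end{equation}
Until the end of the proof of the next proposition, constants depend only on $C_1$. In particular, they do not depend on the period.

\begin{proposition}\label{half}
There is $\theta_0\ge3$ such that, if
$$
T\ge\theta_0,\qquad\operatorname{osc}h(0)\le T/\theta_0,\qquad\eta\log^2T\le1/\theta_0,
$$
then $\|u(T)\|_{L^\infty}\le\frac12$.
\end{proposition}

We begin with the weighted estimate. Fix $(t_1,x_1)$ and $\lambda\in(0,1]$. For $t\in[0,T]$ with $\tau=t_1-t\ge1$, put
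$$
\rho=\exp\Big(-\lambda h-\lambda\frac{(x-x_1)^2}{2\tau}\Big),\qquad v=u+\frac{x-x_1}\tau,
$$
$$
Z=\int_\R\rho\,dx,\qquad\la\psi\ra=Z^{-1}\int_\R\psi\rho\,dx,\qquad m=\la v^2\ra .
$$

\begin{lemma}\label{weight}
There is $\lambda_0\in(0,1]$ such that, for $\lambda\le\lambda_0$,
\begin{equation}\label{west}
\max\Big\{\lambda m,\ \frac d{dt}\log Z\Big\}\le C\Big(\frac1{1+t}+\frac1\tau+\eta\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $|v_x|\le C$, $w=v_{xx}+\Theta$ and $\rho_x=-\lambda v\rho$, so
\begin{equation}\label{ibp}
\la\psi_x\ra=\lambda\la v\psi\ra .
\end{equation}
With $b=(x_1-x)/\tau$, equation \eqref{hj} gives
$$
\rho_t+(b\rho)_x=\rho\Big(\frac\lambda2v^2+\lambda w_x-\frac1\tau\Big),\qquad v_t+bv_x=-vv_x+\frac v\tau-w_{xx}.
$$
The first identity yields
\begin{equation}\label{Z}
\frac d{dt}\log Z=\frac\lambda2m+\lambda^2\la vw\ra-\frac1\tau .
\end{equation}

Next we differentiate $\int\rho v^2dx=4\lambda^{-2}\|\px\sqrt\rho\|_{L^2}^2$. This is legitimate because $\sqrt\rho$ is $C^1$ in time with values in $L^2$ and continuous with values in $H^2$. By \eqref{ibp}, the convective terms give
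$$
\frac\lambda2\la v^4\ra-2\la v^2v_x\ra=-\frac\lambda6\la v^4\ra .
$$
In the terms containing $w$ we integrate by parts and use
$$
\lambda(\rho v^2)_x+2(\rho v)_{xx}=\rho\,(2v_{xx}-4\lambda vv_x+\lambda^2v^3).
$$
Together with \eqref{Z}, this gives
\begin{equation}\label{m}
m'=-\frac\lambda6\la v^4\ra-\frac\lambda2m^2+\frac{2m}\tau-\la w(2v_{xx}+S)\ra,
\end{equation}
where $S=-4\lambda vv_x+\lambda^2v^3+\lambda^2mv$. The last term of \eqref{m} is at most $-\la v_{xx}^2\ra+C\eta^2+C\la S^2\ra$. Applying \eqref{ibp} to $v^5$ and $v^3v_x$, we find
$$
\lambda\la v^6\ra=5\la v^4v_x\ra\le C\la v^4\ra,\qquad3\la v^2v_x^2\ra=\frac{\lambda^2}5\la v^6\ra-\la v^3v_{xx}\ra .
$$
Since also $m^3\le\la v^6\ra$, the Young inequality gives
$$
C\la S^2\ra\le\la v_{xx}^2\ra+C'\lambda^4\la v^6\ra\le\la v_{xx}^2\ra+C''\lambda^3\la v^4\ra .
$$
For small $\lambda_0$ the quartic term is absorbed in \eqref{m}, and we obtain
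$$
m'\le-\frac\lambda4m^2+\frac4{\lambda\tau^2}+C\eta^2 .
$$
As $\tau$ decreases in time, this Riccati inequality implies $\lambda m\le4/t+4/\tau+C\eta$. Also $\lambda m=\la v_x\ra\le C$. This proves the bound for $\lambda m$.

Finally, $\la vv_{xx}\ra=\lambda\la v^2v_x\ra-\la v_x^2\ra\le Cm$ and $\la v\Theta\ra\le m+\eta^2$. So \eqref{Z} is at most $C\lambda m+\eta$, which completes the proof.
\end{proof}

Let $Q_\theta h(x)=\min_y\big(h(y)+\frac{(x-y)^2}{2\theta}\big)$ be the Hopf--Lax semigroup.

\begin{lemma}\label{HL}
If $\theta\ge1$ and $0\le s\le T-\theta$, then
$$
\|h(s+\theta)-Q_\theta h(s)\|_{L^\infty}\le C(\theta^{1/4}+\eta\theta).
$$
\end{lemma}

\begin{proof}
Let $\zeta\ge0$ be a mollifier of width $\theta^{1/4}$. For any $y,\xi\in\R$, \eqref{hj} and \eqref{bounds} give
$$
\frac d{dt}\int\zeta\big(x-y-\xi(t-s)\big)h\,dx=\int\zeta\cdot\Big(\xi u-\frac{u^2}2-w_x\Big)dx\le\frac{\xi^2}2+C\theta^{-3/4}+C\eta .
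$$
Mollification changes $h$ by at most $C\theta^{1/4}$. Integrating over $[s,s+\theta]$, we obtain the upper bound for $h(s+\theta)$.

For the lower bound take $\lambda=\lambda_0$, $t_1=s+\theta+1$ and any $x_1$. By Lemma \ref{weight},
$$
\log Z(s+\theta)\le\log Z(s)+C\log(1+\theta)+C\eta\theta .
$$
Since $h$ is $1$-Lipschitz, $Z(s+\theta)\ge ce^{-\lambda h(s+\theta,x_1)}$. The function $h(s,x)+\frac{(x-x_1)^2}{2(\theta+1)}$ has minimum $Q_{\theta+1}h(s)(x_1)$ and grows with slope at least one for $|x-x_1|\ge2(\theta+1)$. Hence $Z(s)\le C\theta e^{-\lambda Q_{\theta+1}h(s)(x_1)}$. It remains to note that $Q_{\theta+1}h\ge Q_\theta h-\frac12$ for $1$-Lipschitz $h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{half}]
Say that a function $g$ has type $(A,E)$ if $|g(x)-g(y)|\le A|x-y|+E$ for all $x,y$. For such a Lipschitz function $g$,
\begin{equation}\label{lip}
\operatorname{Lip}(Q_\theta g)\le A+\sqrt{2E/\theta}.
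\end{equation}
Indeed, suppose that a minimizer $y$ for $Q_\theta g(x)$ is at distance $d>A\theta$ from $x$. Comparing it with the point between $x$ and $y$ at distance $A\theta$ from $x$ gives $(d-A\theta)^2\le2\theta E$. Since $(Q_\theta g)'(x)=(x-y)/\theta$ almost everywhere, \eqref{lip} follows.

Write $T=(2^{n+1}-1)\theta$ with $\theta_0\le\theta\le3\theta_0$ and $0\le n\le C\log T$. Divide $[0,T]$ into consecutive intervals of lengths $2^n\theta,\dots,2\theta,\theta$, and apply \eqref{lip} and Lemma \ref{HL} on each of them. Initially, $h$ has type $(0,T/\theta_0)$. The first step raises $A$ to at most $2\theta_0^{-1/2}$. After the step of length $2^j\theta$, the new value of $E$ is $C((2^j\theta)^{1/4}+\eta2^j\theta)$. So each later step, of length $2^j\theta$, increases $A$ by at most $C((2^j\theta)^{-3/8}+\sqrt\eta)$. Since $n\sqrt\eta\le C\theta^{-1/2}$ and $\eta\theta\le3$, we conclude that
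\begin{equation}\label{type}
h(T)\ \text{ has type }\ (C\theta^{-3/8},\,C\theta^{1/4}).
\end{equation}

Now apply Lemma \ref{weight} once more, with $\lambda=\theta^{-1/4}$, $t_1=T+\theta$ and any $x_1$. This is allowed if $\theta_0\ge\lambda_0^{-4}$, and it gives $m(T)\le C\theta^{-3/4}$. With $\xi=\theta^{-5/8}|x-x_1|$, \eqref{type} shows that at time $T$
$$
\Big|\log\frac{\rho(x)}{\rho(x_1)}+\frac{\xi^2}2\Big|\le C(1+\xi).
$$
So $\rho/Z\ge c\theta^{-5/8}$ for $|x-x_1|\le1$, and
$$
\int_{|x-x_1|\le1}v^2\,dx\le C\theta^{5/8}m(T)\le C\theta^{-1/8}.
$$
Since $|v_x|\le C$ and $v(T,x_1)=u(T,x_1)\in[-1,1]$, this gives $|u(T,x_1)|^3\le C\theta_0^{-1/8}$. It remains to choose $\theta_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We claim that there are $K$ and $M_0$, depending only on $p$ and $L$, with the following property. If $M\ge M_0$ and $[t_0-K/M,t_0]\subset(0,T_*)$, then
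\begin{equation}\label{claim}
|u|\le M\ \text{ on }[t_0-K/M,t_0]\quad\Longrightarrow\quad\|u(t_0)\|_{L^\infty}\le M/2 .
\end{equation}
Apply the scaling \eqref{scale}. The rescaled solution is bounded by one on a time interval of length $KM^{1/3}$. It has zero mean, so it has a periodic primitive $h$ which solves \eqref{hj} with
$$
\Theta=\eta f(u),\qquad\eta=M^{p-2/3},\qquad\operatorname{osc}h\le LM^{1/3}.
$$
After one unit of time, the Duhamel formula and \eqref{kernel} give $|u_x|\le C_1$ with an absolute constant $C_1$. The remaining interval has length $T=KM^{1/3}-1$. Take $K=L\theta_0+1$, so that $T\ge L\theta_0M^{1/3}$ for $M\ge1$. Since $p<\frac23$, we have $\eta\log^2T\to0$ as $M\to\infty$. So Proposition \ref{half} applies for large $M$ and proves \eqref{claim}.

Let the data be continuous, and put $\Psi(t)=\max\{M_0,2K/t\}$. Suppose that there is a first time $t_0>0$ with $\|u(t_0)\|_{L^\infty}=\Psi(t_0)$, and put $M=\frac32\Psi(t_0)$. Then $K/M\le t_0/3$, and $|u|\le\Psi(\frac23t_0)\le M$ on $[\frac23t_0,t_0]$. By \eqref{claim}, $\|u(t_0)\|_{L^\infty}\le\frac34\Psi(t_0)$, a contradiction.

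Hence $\|u(t)\|_{L^\infty}\le\Psi(t)$ on $(0,T_*)$, and $T_*=\infty$ by Theorem \ref{local}. For data in $L^2$, we start from a positive time and let this time tend to zero.
\end{proof}

\section{Related problems}\label{s5}

\subsection{The critical exponent}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $p=\frac23$. If $u$ is an equilibrium, so is $\lambda^3u(\lambda x)$. It therefore suffices to find one nonzero odd equilibrium of some period $2\ell$, and to take $\lambda=n\ell/L$ with integers $n\to\infty$. By odd reflection, it is enough to solve
\begin{equation}\label{stat}
u''+f(u)=w,\qquad w'=\tfrac12(\kappa-u^2),\qquad u=w=0\ \text{ at }x=0,\ell,
\end{equation}
for some $\kappa$ and $\ell$. We look for $u$ which rises from $0$ to $1$ and then returns to $0$.

Given $w_\pm\in C[0,1]$ with $|w_\pm|\le\frac14$, define
$$
v_\pm(s)=\Big(2\int_s^1(f-w_\pm)\Big)^{1/2},\qquad\tilde w_\pm(s)=\pm\frac12\int_0^s\frac{\kappa-\xi^2}{v_\pm(\xi)}\,d\xi,
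$$
where $\kappa\in(0,1)$ is determined by $\tilde w_+(1)=\tilde w_-(1)$. We have
$$
\tfrac14+\tfrac12s-\tfrac34s^{8/3}\le v_\pm^2\le\tfrac54 .
$$
The lower bound is concave, exceeds $0.3$ at $s_0=2^{-1/2}$ and vanishes at $1$. So $v_\pm\ge\frac12$ on $[0,s_0]$ and $v_\pm^2\ge1-s$ on $[s_0,1]$.

Both functions $\tilde w_\pm$ take values in $[-a_-,a_+]$, where
$$
a_\pm=\frac12\int_0^{\sqrt\kappa}\frac{\kappa-\xi^2}{v_\pm}\,d\xi .
$$
If $\kappa\le\frac12$, then $a_\pm\le\frac23\kappa^{3/2}<\frac14$. If $\kappa\ge\frac12$, then $a_\pm\ge\frac2{3\sqrt5}\kappa^{3/2}>0.1$. By the choice of $\kappa$, with $d=1-s_0$, we also have
$$
a_++a_-\le\int_{s_0}^1\frac{\xi^2-\frac12}{\sqrt{1-\xi}}\,d\xi=\sqrt d\,\Big(1-\frac43d+\frac25d^2\Big)<0.35 .
$$
So $a_\pm<\frac14$ in both cases.

The map $w_\pm\mapsto\tilde w_\pm$ is continuous, and its image is bounded in $C^{1/2}[0,1]$. By the Schauder theorem it has a fixed point. Let $u$ rise from $0$ to $1$ with $u'=v_+(u)$ and then return to $0$ with $u'=-v_-(u)$. Both parts have finite length. Setting $w=w_\pm(u)$ on the two parts, we obtain a solution of \eqref{stat}.
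\end{proof}

\begin{remark}
For $p=\frac23$ the convective term is not a perturbation in similarity variables: the term $\Phi\Phi'$ has to be added to \eqref{ss}, and the function $H$ in \eqref{H} is no longer monotone. We expect blow up in this case too, but we have no proof.
\end{remark}

\subsection{Other nonlinearities}

Section \ref{s4} uses the nonlinearity only through the number $\eta=M^{-5/3}\max_{|s|\le M}|f(s)|$ and the condition $\eta\log^2M\to0$. So, for continuous data with zero mean, global solvability and \eqref{univ} remain true when $u|u|^p$ is replaced by any $f$ with locally H\"older derivative such that
$$
f(u)=o\big(|u|^{5/3}\log^{-2}|u|\big)\qquad\text{as }|u|\to\infty .
$$
No sign condition is needed, and the constant in \eqref{univ} then depends on $f$ and $L$. By Theorem \ref{main}(iii), this growth condition is optimal up to the logarithmic factor.

\end{document}
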